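\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Matching arcs and the Dehn--Nielsen--Baer theorem\\ for power quotients}
\author{Claude}
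\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a closed orientable surface of genus at least two, and let $\Gamma(n)$ be obtained from $\pi_1(S)$ by killing the $n$th powers of all simple closed curves. Coulon, Sisto and Wilton identified $\Aut(\Gamma(n))$ and $\Out(\Gamma(n))$, for sufficiently divisible $n$, with extended mapping class groups modulo $n$th powers of Dehn twists. We give a simpler proof. Injectivity and surjectivity both come from one elementary counting argument on a punctured surface. The proof uses the one-step small-cancellation theorem, but no $\R$-trees, Rips machine, composite rotating families, or acylindrical or hierarchical hyperbolicity. It shows more generally that, for large $n$, every homomorphism to $\Gamma(n)$ from an orientable surface group of bounded genus lifts to $\pi_1(S)$.
\end{abstract}

\tableofcontents

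\section{Introduction}

\subsection{Main results}

Fix a closed, connected, orientable surface $S$ of genus $g\geq2$, and put $\Gamma=\pi_1(S)$. Call a non-trivial element of $\Gamma$ \emph{simple} if it is represented by a simple closed curve. The $n$th powers of the simple elements generate a normal subgroup $K(n)$, and $\Gamma(n)=\Gamma/K(n)$ is the \emph{$n$-power quotient} of $\Gamma$. Write $S_*$ for $S$ with its base point removed. The $n$th powers of Dehn twists generate normal subgroups $\DT^n(S)$ and $\DT^n(S_*)$ of the extended mapping class groups $\MCG^\pm(S)$ and $\MCG^\pm(S_*)$.

Our purpose is to give a simpler proof of the following theorem of Coulon, Sisto and Wilton \cite[Theorem~1.2]{CSW}.

\begin{theo}\label{thm:main}
There is $N>0$ such that, whenever $n$ is a positive multiple of $N$, the natural maps $\MCG^\pm(S_*)\to\Aut(\Gamma)$ and $\MCG^\pm(S)\to\Out(\Gamma)$ descend to isomorphisms
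\begin{align*}
\MCG^\pm(S_*)/\DT^n(S_*)&\cong\Aut(\Gamma(n)),\\
\MCG^\pm(S)/\DT^n(S)&\cong\Out(\Gamma(n)).
\end{align*}
\end{theo}

The original proof has three large components. First, $\Gamma(n)$ is approximated by hyperbolic groups, with fine control on their actions. Second, surjectivity is obtained by passing to an action on an $\R$-tree and adapting the shortening argument of Coulon--Sela \cite{CS}. Third, injectivity is deduced from the acylindrical and hierarchical hyperbolicity of $\MCG(S_*)/\DT^n(S_*)$, which rest on \cite{Dah,DHS,BHMS}.

We keep a light version of the first component, which we prove here. The other two are replaced by two applications of Proposition~\ref{prop:matching}. Roughly, that proposition says that if a surface of small genus has punctures whose monodromies are large rotations, then two of the punctures can be merged. Applied to a closed surface, it gives the next result, from which surjectivity follows in a few lines.

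\begin{theo}\label{thm:lift}
For every $h\geq1$ there is $N$ such that the following hold for all $n\geq N$.
\begin{enumerate}
\item If $\Sigma$ is a closed, connected, orientable surface of genus at most $h$, then every homomorphism $\pi_1(\Sigma)\to\Gamma(n)$ lifts to a homomorphism $\pi_1(\Sigma)\to\Gamma$.
\item The centre of $\Gamma(n)$ is trivial.
\end{enumerate}
\end{theo}

Item (ii) is due to \cite{CSW}. Item (i) extends the lifting result of \cite[Section~10]{CSW}, which concerns homomorphisms $\Gamma\to\Gamma(n)$ whose kernels avoid certain orbits of $\Aut(\Gamma)$.

Applied to an annulus, the same proposition gives the result behind injectivity.

\begin{theo}\label{thm:centraliser}
There is a finite-index subgroup $H$ of $\MCG(S_*)$ with the following property. For every $w\in H$ there is $N>0$ such that, for all positive multiples $n$ of $N$, the centraliser of $w$ in $\MCG^\pm(S_*)$ maps onto the centraliser of its image in $\MCG^\pm(S_*)/\DT^n(S_*)$.
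\end{theo}

Beyond textbook facts about surfaces \cite{FM} and hyperbolic spaces and groups \cite{CDP}, we quote two results. One is the small-cancellation theorem for a single quotient of a hyperbolic group (Theorem~\ref{thm:sc}). The other is the finite colouring of curves of Bestvina--Bromberg--Fujiwara (Proposition~\ref{prop:colours}). The colouring is the only reason for the divisibility condition on $n$. No result of \cite{CSW} is assumed.

\subsection{Earlier work}

Studying homomorphisms from surface groups through cancellation diagrams on surfaces is a classical method; see Schupp \cite{Sch} and Ol'shanskii \cite{Ol89}. Section~\ref{sec:matching} is a version of this method. Its use of a shortest system of cuts, followed by an estimate for polygons that is linear in the number of sides, is modelled on Ol'shanskii's work on hyperbolic groups \cite{Ol93}. Our axioms are a signed variant of the projection axioms of \cite{BBF}, and the claim inside Lemma~\ref{lem:polygon} plays the role of the guards of that paper. Large rotations have been studied by other means in \cite{DGO,Dah,CMM}.

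The induction of Section~\ref{sec:limit}, with its rescaling and its Margulis lemma, follows Delzant--Gromov \cite{DG} and Coulon \cite{Cou}. It was first applied to $\Gamma(n)$ in \cite{CSW}. We take two further ideas from \cite{CSW}: finite quotients keep the relators out of dihedral subgroups, and injectivity reduces to a question about centralisers of point-pushing maps.

\subsection{Outline of the paper}

Section~\ref{sec:finite} records a finite quotient of $\Gamma(n)$. Section~\ref{sec:matching} contains the counting argument. Section~\ref{sec:hyp} prepares the hyperbolic geometry for the proof of Theorem~\ref{thm:lift}, which is given in Section~\ref{sec:limit}. Section~\ref{sec:centralisers} proves Theorem~\ref{thm:centraliser}, and can be read directly after Section~\ref{sec:matching}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:aut}.

\section{Nilpotent quotients of \texorpdfstring{$\Gamma(n)$}{Gamma(n)}}\label{sec:finite}

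Every quotient of $\Gamma$ of exponent dividing $n$ is a quotient of $\Gamma(n)$. One example is $H_1(S;\Z/n\Z)=(\Z/n\Z)^{2g}$. To detect separating curves as well, we use a variant of the construction in \cite[Section~2]{CSW}.

\begin{lemm}\label{lem:finite}
Let $n\geq5$. The image in $\Gamma(n)$ of a simple element $\gamma$ has order at least $n/2$ and is not conjugate to its inverse.
\end{lemm}

\begin{proof}
Put $k=n$ if $n$ is odd and $k=n/2$ otherwise, so that $k\geq3$. Since $k$ divides both $n$ and $\binom n2$, the group of upper unitriangular $3\times3$ matrices over $\Z/k\Z$ has exponent dividing $n$. Let $a,b$ be its standard generators. Choose standard generators $a_i,b_i$ of $\Gamma$ such that $\gamma=a_1$ or $\gamma=[a_1,b_1]\cdots[a_i,b_i]$ with $1\leq i<g$. Send $a_1,b_g$ to $a$, send $b_1,a_g$ to $b$, and kill the other generators. This defines a homomorphism taking $\gamma$ to $a$ or to $[a,b]$. The first has order $k$ in the abelianisation, and the second is central of order $k$.
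\end{proof}

\section{Matching arcs}\label{sec:matching}

\subsection{Twisting systems}

\begin{defi}
A \emph{twisting system} for a group $H$ consists of an $H$-set $\cX$, an invariant proper subset $\cY\subset\cX$ of \emph{centres}, a symmetric function $\ell\colon\cX\times\cX\to\N$ and, for each $y\in\cY$, an antisymmetric function $\tau_y\colon(\cX\setminus\{y\})^2\to\R$. We require that $\ell(\gamma x,\gamma x')=\ell(x,x')$ and $\tau_{\gamma y}(\gamma x,\gamma x')=\tau_y(x,x')$ for all $\gamma\in H$, and that
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $|\tau_y(x,x')+\tau_y(x',x'')-\tau_y(x,x'')|\leq1$;
\item\label{T2} if $|\tau_y(x,x')|>1$, then $\ell(x,y)<\ell(x,x')$.
\end{enumerate}
An element $\gamma\in H$ is an \emph{$R$-rotation about} $y\in\cY$ if it fixes $y$ and $|\tau_y(x,\gamma x)|\geq R$ for all $x\neq y$. It is \emph{tame at} $x\in\cX\setminus\cY$ if $|\tau_y(x,\gamma x)|\leq1$ for all $y\in\cY$.
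\end{defi}

The example to keep in mind is a family of pairwise intersecting curves, where $\ell$ is the intersection number and $\tau_y$ is the rescaled twisting about $y$. Applying \ref{T2} twice shows that, for distinct centres $y,z$ and for $x\notin\{y,z\}$,
\begin{equation}\label{eq:behrstock}
|\tau_z(y,x)|>1\quad\Longrightarrow\quad|\tau_y(z,x)|\leq1 .
\end{equation}

Consider a cyclic sequence $(x_i)_{i\in\Z/M\Z}$ in $\cX$, and let $Y$ be the set of centres that occur in it. For $y\in Y$, a \emph{$y$-gap} is a maximal non-empty interval of indices on which $x_i\neq y$. If its first and last indices are $a$ and $b$, its \emph{twist} is $|\tau_y(x_a,x_b)|$.

\begin{lemm}\label{lem:polygon}
Suppose that $|\tau_y(x_i,x_{i+1})|\leq1$ for every $i$ and every $y\in Y\setminus\{x_i,x_{i+1}\}$. Then the sum, over all $y\in Y$, of the twists of all $y$-gaps is at most $47M$.
\end{lemm}

\begin{proof}
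Fix $o\in\cX\setminus\cY$, and put $t_y(i)=\tau_y(o,x_i)$ when $x_i\neq y$. By \ref{T1}, consecutive values of $t_y$ differ by at most $2$. Choose a total order $\prec$ on $Y$ for which $\ell(o,\cdot)$ is non-decreasing. By \ref{T2},
\begin{equation}\label{eq:order}
y\prec z\quad\Longrightarrow\quad|\tau_z(o,y)|\leq1 .
\end{equation}
The \emph{owner} of an index $i$ is the last $y\in Y\setminus\{x_i\}$ with $|t_y(i)|>9$, if there is one. If $x_i\in Y$, then by \eqref{eq:order} an owner of $i$ must precede $x_i$.

\smallskip\noindent
\emph{Claim. If every index of an interval $I$ has an owner later than $y$, then $t_y$ is defined on $I$ and varies by at most $4$ there.}

\smallskip
We use downward induction on $y$. Let $z\succ y$ be the earliest owner of an index of $I$. By the observation above, $x_i\notin\{y,z\}$ for $i\in I$. Consider a maximal subinterval of $I$ with no index owned by $z$. By induction $t_z$ varies by at most $4$ on it, and it is adjacent to an index owned by $z$. Hence $|t_z|>9-2-4=3$ throughout $I$. Now \eqref{eq:order} and \ref{T1} give $|\tau_z(y,x_i)|>1$ for $i\in I$, so $|\tau_y(z,x_i)|\leq1$ by \eqref{eq:behrstock}. Thus $t_y$ stays within $2$ of $\tau_y(o,z)$ on $I$, which proves the claim.

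\smallskip
Take a $y$-gap, with ends $a$ and $b$, in which $y$ owns $k$ indices. At an index with no owner or with an earlier owner, $|t_y|\leq9$. By the claim, $t_y$ varies by at most $4$ on each maximal run of indices with later owners. So, unless the gap is a single such run, the values of $t_y$ on the gap lie in the union of $[-15,15]$ and $k$ intervals of length $12$. Every number between $t_y(a)$ and $t_y(b)$ is within $1$ of one of these values. In either case, therefore, $|t_y(b)-t_y(a)|\leq32+14k$, and the twist of the gap is at most $33+14k$.

Each $y$-gap immediately follows an occurrence of $y$, so there are at most $M$ gaps in all. Each index has at most one owner, so the numbers $k$ add up to at most $M$.
\end{proof}

\subsection{Labelled surfaces}

Let $\Sigma$ be a compact, connected, oriented surface of genus $h$ with $b\geq0$ boundary components. Mark one vertex on each boundary component and $m\geq1$ vertices in the interior. Let $\Sigma^\circ$ be the complement of the interior vertices, and let $\mu\colon\pi_1(\Sigma^\circ)\to H$ be a homomorphism. Let $\tilde\Sigma$ be the universal cover of $\Sigma^\circ$, completed by adding one vertex for each component of the preimage of a small punctured disc around an interior vertex. The \emph{monodromy} of a vertex of $\tilde\Sigma$ is the image under $\mu$ of the deck transformation that turns once around it or, for a boundary vertex, moves it one step along the boundary.

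For $R>0$, an \emph{$R$-labelling} is a $\mu$-equivariant map from the vertices of $\tilde\Sigma$ to $\cX$ such that
\begin{itemize}
\item each interior vertex is labelled by a centre, about which its monodromy is an $R$-rotation;
\item each boundary vertex is labelled by a point of $\cX\setminus\cY$, at which its monodromy is tame.
\end{itemize}
A \emph{matching arc} is an embedded arc in the interior of $\Sigma$ that joins two distinct vertices, avoids the others, and lifts to an arc whose two ends have the same label.

\begin{prop}\label{prop:matching}
If $mR>150(2h+m+b)$, then every $R$-labelling has a matching arc.
\end{prop}

\begin{proof}
A \emph{spine} is a graph embedded in $\Sigma$, with the marked vertices as its vertex set, which contains $\partial\Sigma$ and cuts $\Sigma$ into a single polygon. The \emph{length} of an arc between vertices is the value of $\ell$ on the labels at the ends of a lift. Choose a spine of least total length. By Euler's formula it has $2h+m+b-1$ interior edges, so the polygon $\Pi$ has $M\leq3(2h+m+b)$ sides. Lift $\Pi$ to $\tilde\Sigma$, and let $(x_i)$ be the cyclic sequence of labels of its corners.

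We first check that Lemma~\ref{lem:polygon} applies. Suppose that $|\tau_y(x_i,x_{i+1})|>1$, where $y=x_j$. By tameness, the side from corner $i$ to corner $i+1$ comes from an interior edge $e$. Draw arcs in $\Pi$ from corner $j$ to corners $i$ and $i+1$. Both are shorter than $e$, by \ref{T2}. One of them separates the two sides of $\Pi$ that come from $e$. Cutting along this arc and regluing along $e$ gives a single polygon again, and hence a shorter spine. This is a contradiction.

Next we define angles. Assign to each lifted edge of the spine, equivariantly, an auxiliary point of $\cX\setminus\cY$. Let $j$ be a corner whose label is a centre $y$. Put $x_j^\pm=x_{j\pm1}$, unless $x_{j\pm1}=y$, in which case $x_j^\pm$ is the auxiliary point of the side between corners $j$ and $j\pm1$. The \emph{angle} at $j$ is $\omega_j=\tau_y(x_j^-,x_j^+)$. We add up the angles in two ways.

Let $v$ be an interior vertex of $\Sigma$, and suppose that $d_v$ corners of $\Pi$ lie at $v$. In turning once around a lift of $v$, we cross one translate of each of these corners. We cross them all in the same direction, since $\Sigma$ is oriented. The monodromy is an $R$-rotation, so \ref{T1} gives
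\begin{equation}\label{eq:vertex}
R\leq d_v+\Bigl|\sum_{j\text{ at }v}\omega_j\Bigr| .
\end{equation}

Now let $y$ be a centre that labels $d_y$ corners $j$. List the $2d_y$ points $x_j^-,x_j^+$ in cyclic order around $\Pi$. By \ref{T1}, the sum of $\tau_y$ over consecutive pairs has absolute value at most $2d_y$. Its terms are the angles $\omega_j$, the twists of the $y$-gaps up to sign, and a zero for each side with both ends labelled $y$. Thus
\begin{equation}\label{eq:label}
\Bigl|\sum_{x_j=y}\omega_j\Bigr|\leq2d_y+(\text{sum of the twists of the $y$-gaps}).
\end{equation}

Suppose that there is no matching arc. Any two corners are joined by an arc in $\Pi$, so all corners labelled by a given centre lie at the same vertex of $\Sigma$. The sums in \eqref{eq:vertex} are therefore obtained by grouping the sums in \eqref{eq:label}. Adding over $v$ and using Lemma~\ref{lem:polygon}, we obtain
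\[
mR\leq M+2M+47M\leq150(2h+m+b).\qedhere
\]
\end{proof}

Given a matching arc, we can \emph{merge} its endpoints by collapsing it to a point and restricting $\mu$ to its complement. The result is a copy of $\Sigma$ with $m-1$ interior vertices. The monodromy of the new vertex is the product of the monodromies at the two ends of a lift of the arc.

\begin{coro}\label{cor:closed}
Let $(N_y)_{y\in\cY}$ be subgroups of $H$ such that $N_{\gamma y}=\gamma N_y\gamma^{-1}$ and every non-trivial element of $N_y$ is an $R$-rotation about $y$. Let $K$ be the subgroup that they generate, and suppose that $R>150(2h+1)$. If $\Sigma$ is closed and orientable of genus at most $h$, then every homomorphism $\varphi\colon\pi_1(\Sigma)\to H/K$ lifts to $H$.
\end{coro}

\begin{proof}
Lift the images of the standard generators to $H$. The surface relator becomes a product of elements of the groups $N_y$. So there are a finite set $V\subset\Sigma$ and a homomorphism $\mu\colon\pi_1(\Sigma\setminus V)\to H$ that induces $\varphi$ and has each monodromy in some $N_y$. Choose them with $|V|$ minimal. No monodromy is trivial, since otherwise we could fill in the corresponding puncture.

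Suppose that $V\neq\emptyset$. Label one lift of each vertex by a centre $y$ such that its monodromy lies in $N_y$, and extend equivariantly. By Proposition~\ref{prop:matching} there is a matching arc. The monodromies at the ends of a lift lie in the same group $N_y$, so merging contradicts minimality. Hence $V=\emptyset$, and $\mu$ is the required lift.
\end{proof}

\section{Hyperbolic geometry}\label{sec:hyp}

\subsection{Displacement and commutation}

In this subsection $G$ acts properly and cocompactly by isometries on a proper, geodesic, $\delta$-hyperbolic space $X$, where $\delta>0$. We write $\|\gamma\|$ for the stable translation length of $\gamma$, and $O(\delta)$ for a quantity bounded by a universal multiple of $\delta$.

Let $u\in G$ have infinite order. Its \emph{axis} $L_u$ is the union of the geodesic lines joining its two fixed points at infinity. The stabiliser $E(u)$ of this pair of points is the maximal virtually cyclic subgroup containing $u$. The \emph{cylinder} $Y_u$ of \cite[Section~2]{Cou} is an $E(u)$-invariant, strongly quasi-convex set at Hausdorff distance $O(\delta)$ from $L_u$. We use the following standard facts.
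\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A finite subgroup moves some point by $O(\delta)$.
\item\label{F2} An element $u$ of infinite order moves each point $p$ by at most $\|u\|+2d(p,L_u)+O(\delta)$.
\item\label{F3} Let $q,q'$ be nearest points to $p,p'$ on a geodesic. Either $d(q,q')=O(\delta)$, or $[q,q']$ lies within $O(\delta)$ of $[p,p']$ and $d(p,p')\geq d(p,q)+d(q,q')-O(\delta)$.
\item\label{F4} Suppose that $\gamma$ moves both ends of a geodesic segment $\sigma$ by at most $D$. Then there is $a\in[-D,D]$ such that $d(\gamma\sigma(t),\sigma(t+a))=O(\delta)$ whenever $\sigma(t)$ is at least $2D+O(\delta)$ away from the ends. If $\gamma$ has finite order, one can take $a=0$.
\end{enumerate}
The first part of \ref{F4} is thinness of the quadrilateral spanned by $\sigma$ and $\gamma\sigma$. The second holds because both ends of $\sigma$ are within $D/2+O(\delta)$ of the quasi-convex set of almost fixed points of $\gamma$.

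Let $r$ be a universal multiple of $\delta$ that exceeds each of the finitely many bounds $O(\delta)$ arising in this section and the next. None of these bounds depends on $r$.

\begin{defi}
The group $G$ has \emph{property} (Z) if any two commuting elements generate a cyclic group. The action satisfies $C(A)$ if any two elements that move both ends of a geodesic segment of length $A$ by at most $r$ commute.
\end{defi}

\begin{rema}\label{rem:Z}
Under (Z), no non-trivial element of finite order commutes with an element of infinite order. So an infinite virtually cyclic subgroup of $G$ has no non-trivial finite normal subgroup, and is isomorphic to $\Z$ or $D_\infty$. If $G$ is non-elementary, then its centre is finite, and hence trivial.
\end{rema}

The next lemma is a form of the Margulis lemma. It allows us to rescale.

\begin{lemm}\label{lem:margulis}
Assume {\rm(Z)} and $C(A)$, and let $D\geq r$. If $\alpha$ and $\beta$ move two points at distance at least $A+100D$ by at most $D$, then they commute.
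\end{lemm}

\begin{proof}
Let $J$ be the central subsegment of length $A$ of a geodesic between the two points, and put $c=[\alpha,\beta]$. By \ref{F4}, the elements $c$, $\alpha c\alpha^{-1}$ and $\beta c\beta^{-1}$ move the points of $J$ by $O(\delta)$, because the shifts cancel. So $c$ and $\alpha c\alpha^{-1}$ commute, and generate a cyclic group. They have the same order and the same stable length, so $\gen c=\gen{\alpha c\alpha^{-1}}$. The same holds for $\beta$. Thus $E=\gen{\alpha,\beta}$ is cyclic-by-abelian, and so virtually cyclic, as $G$ is hyperbolic.

If $E\cong\Z$ we are done. Otherwise $E$ is finite or dihedral, and two of $\alpha,\beta,\alpha\beta$ have finite order. These two generate $E$, and they commute by \ref{F4} and $C(A)$.
\end{proof}

\begin{lemm}\label{lem:axes}
Assume $C(A)$. Let $\cY$ be a conjugation-invariant set of pairwise non-commuting elements of $G$, of infinite order and stable length at most $\delta$.
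\begin{enumerate}
\item For distinct $u,v\in\cY$, the $5\delta$-neighbourhoods of $Y_u$ and $Y_v$ meet in a set of diameter at most $A$.
\item There is a twisting system for $G$, with set of centres $\cY$, in which $u^k$ is a $(|k|\|u\|/\theta-1)$-rotation about $u$ for all $u\in\cY$ and $k\in\Z$. Here $\theta>0$ depends only on $A$ and $\delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \ref{F2} and $C(A)$, no geodesic segment of length $A$ lies within $O(\delta)$ of both $L_u$ and $L_v$. This gives (i), by quasi-convexity. With \ref{F3}, it also shows that the projection of $L_v$ to a line of $L_u$ has diameter at most $A+O(\delta)$.

Put $\cX=X\sqcup\cY$. Regard each member of $\cX$ as a subset of $X$, namely a point or an axis, and let $\ell$ be the integer part of the distance between subsets. For $u\in\cY$ and $x,x'\neq u$, consider all numbers $t'-t$, where $\sigma$ is a unit-speed geodesic from the repelling to the attracting point of $u$, and $\sigma(t),\sigma(t')$ are projections to $\sigma$ of points $p\in x$ and $p'\in x'$. Any two such geodesics are $O(\delta)$-close after a shift of parameter. So the smallest closed interval containing these numbers has length at most $2A+O(\delta)$. Let $\tau_u(x,x')$ be its midpoint divided by $\theta$, where $\theta$ is large compared with $A+\delta+1$.

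This function is invariant and antisymmetric. Computing with a single $\sigma$ gives \ref{T1}. If $|\tau_u(x,x')|>1$, then $|t'-t|>\theta/2$ for all choices, so \ref{F3} gives $d(p,p')\geq d(x,L_u)+1$ for all $p\in x$ and $p'\in x'$. This proves \ref{T2}. Finally, $u^k$ shifts projections to $\sigma$ by $k\|u\|$, up to an error $O(\delta)$.
\end{proof}

\subsection{Small-cancellation quotients}

Let $Z$ be a hyperbolic space with a family of cylinders. The \emph{cone-off} $\dot Z$ of radius $\rho$ is obtained by attaching to each cylinder a hyperbolic cone of radius $\rho$. We need only its basic metric properties \cite[Sections~4 and~5.1]{Cou}. Every point outside $Z$ lies on a geodesic of length $\rho$ from an apex to $Z$. Distinct apices are at least $2\rho$ apart. The inclusion $Z\to\dot Z$ is $1$-Lipschitz and, for $z,z'\in Z$,
\begin{equation}\label{eq:cone}
d_{\dot Z}(z,z')<2\rho\quad\Longrightarrow\quad d_Z(z,z')\leq\pi\sinh\bigl(d_{\dot Z}(z,z')/2\bigr).
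\end{equation}

The following is a special case of the small-cancellation theorem of Delzant--Gromov, in the form proved by Coulon \cite[Corollary~3.12, Propositions~3.15 and~6.7, and Theorem~6.11]{Cou}.

\begin{theo}\label{thm:sc}
There are universal constants $\delta_0,\delta_1,\Delta_0,\rho_0>0$ with the following property. Let $\rho\geq\rho_0$, and let a non-elementary group $G$ act properly and cocompactly on a proper, geodesic, $\delta'$-hyperbolic space $Z$, with $\delta'\leq\delta_0$. Let $\cY$ be a finite union of conjugacy classes of elements $u$ of infinite order with $E(u)=\gen u$, and let $(N_u)_{u\in\cY}$ be an equivariant family of non-trivial subgroups $N_u\leq\gen u$. Suppose that
\begin{itemize}
\item for distinct $u,v\in\cY$, the $5\delta'$-neighbourhoods of $Y_u$ and $Y_v$ meet in a set of diameter at most $\Delta_0$;
\item every non-trivial element of every $N_u$ has translation length at least $10\pi\sinh\rho$.
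\end{itemize}
Let $K$ be generated by the groups $N_u$, and let $\dot Z$ be the cone-off of radius $\rho$ over the cylinders $Y_u$. Put $\bar G=G/K$ and $\bar Z=\dot Z/K$. Then:
\begin{enumerate}
\item $\bar Z$ is proper, geodesic and $\delta_1$-hyperbolic, and $\bar G$ acts on it properly and cocompactly;
\item the stabiliser in $\bar G$ of the image of the apex over $Y_u$ is the image of $\gen u$, and is naturally isomorphic to $\gen u/N_u$;
\item $K$ acts freely on $Z$ and, for $z\in Z$, the projection $\dot Z\to\bar Z$ maps the ball $B(z,\rho/20)$ isometrically onto $B(\bar z,\rho/20)$.
\end{enumerate}
\end{theo}

We may assume that $\delta_0\leq\delta_1$, so that the statement also holds when $\cY$ is empty. The images of the apices in $\bar Z$ will again be called apices. The next lemma describes the only way in which we use (iii).

\begin{lemm}\label{lem:local}
In the setting of Theorem~\ref{thm:sc}, suppose that $r\leq\rho/100$. Let $F\subset\bar G$ be a set with no common fixed apex, whose elements move two points $\bar p,\bar p'$ by at most $r$, where $d(\bar p,\bar p')\leq\rho/100$. Then there are $z,z'\in Z$ with $d_Z(z,z')\geq d(\bar p,\bar p')-r$, and a lift $F\to G$ whose image moves $z$ and $z'$ by at most $\pi\sinh r$ in $Z$. The lift preserves every relation $\bar\alpha\bar\beta=\bar\gamma$ between elements of $F$.
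\end{lemm}

\begin{proof}
If $\bar p$ were further than $r/2$ from the image of $Z$, it would be closer than $\rho-r/2$ to an apex. Then $F$ would move that apex by less than $2\rho$, and so fix it. The same applies to $\bar p'$. Hence there are points $\bar z,\bar z'$ in the image of $Z$, within $r/2$ of $\bar p,\bar p'$ respectively. The set $F$ moves them by at most $2r$.

Choose a preimage $z\in Z$ of $\bar z$, let $U=B(z,\rho/20)\subset\dot Z$, and let $z'\in U$ be the preimage of $\bar z'$. Then $z'\in Z$ and $d_Z(z,z')\geq d(\bar p,\bar p')-r$. By Theorem~\ref{thm:sc}(iii), each $\bar\gamma\in F$ has a unique preimage $\gamma$ with $\gamma z\in U$. The point $\gamma z'$ is within $\rho/100+3r$ of $z$, so it also lies in $U$. Thus $\gamma$ moves $z$ and $z'$ by at most $2r$ in $\dot Z$, and \eqref{eq:cone} gives the bound in $Z$. Finally, if $\bar\alpha\bar\beta=\bar\gamma$, then $\alpha\beta z$ is within $4r$ of $z$, so $\alpha\beta=\gamma$ by uniqueness.
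\end{proof}

\section{Approximating \texorpdfstring{$\Gamma(n)$}{Gamma(n)} by hyperbolic groups}\label{sec:limit}

In this section we prove Theorem~\ref{thm:lift}. We reach $\Gamma(n)$ through a sequence of small-cancellation quotients, and apply Corollary~\ref{cor:closed} to each of them.

\subsection{The constants}

Fix $h\geq1$. Take the constants of Theorem~\ref{thm:sc}, put $\delta=\delta_1$, and let $r$ be the corresponding multiple of $\delta$. Define in turn
\begin{gather*}
B=\pi\sinh r,\qquad A=200B+2r,\qquad\rho=\max\{\rho_0,100A\},\\
\lambda=\min\{1/2,\ \delta_0/\delta,\ \Delta_0/A\},\qquad q=\lceil B/(\lambda\delta)\rceil ,
\end{gather*}
and let $\theta$ be given by Lemma~\ref{lem:axes}.

Let $\Gamma$ act on the hyperbolic plane by deck transformations, and rescale the plane to be $\delta$-hyperbolic. Up to conjugacy, only finitely many pairs of elements move a common point by at most $r$. For a non-commuting pair, the set of such points is bounded. So the action satisfies $C(A_0)$ for some $A_0$. Multiply the metric by a further factor $\epsilon\leq1$ with $(A-100r)/\epsilon\geq A_0$, and call the result $X_0$. By Lemma~\ref{lem:margulis} with $D=r/\epsilon$, the action on $X_0$ satisfies $C(A)$.

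Choose $\eta\in(0,\delta/q]$ smaller than the stable length in $X_0$ of every non-trivial element of $\Gamma$. None of these choices involves $n$. Now let $n\geq5$ be any integer such that
\begin{equation}\label{eq:n}
\frac{\lambda n\eta}2\geq10\pi\sinh\rho\qquad\text{and}\qquad\frac{n\eta}{2\theta}-1>150(2h+1).
\end{equation}

\subsection{The induction}

Let $G$ be a quotient of $\Gamma$ through which $\Gamma\to\Gamma(n)$ factors. Call $u\in G$ a \emph{root} if its image in $\Gamma(n)$ has a power equal to the image of a simple element. If some power of $u$ is a root, then so is $u$. By Lemma~\ref{lem:finite}, the image of a root $u$ in $\Gamma(n)$ has finite order $n_u\geq n/2$, and $u$ is not conjugate to $u^{-1}$.

\begin{defi}
Let such a group $G$ act properly and cocompactly on a proper, geodesic, $\delta$-hyperbolic space $X$. The pair $(G,X)$ is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
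\item\label{A1} every homomorphism to $G$ from a closed orientable surface group of genus at most $h$ lifts to $\Gamma$;
\item\label{A2} every finite subgroup of $G$ is cyclic and injects into $\Gamma(n)$;
\item\label{A3} the action satisfies $C(A)$;
\item\label{A4} every root of infinite order has stable length at least $\eta$.
\end{enumerate}
\end{defi}

The pair $(\Gamma,X_0)$ is admissible by construction.

\begin{lemm}\label{lem:admissible}
If $(G,X)$ is admissible, then $G$ has property {\rm(Z)}, is non-elementary, and has trivial centre.
\end{lemm}

\begin{proof}
By \ref{A1} for the torus, commuting pairs lift to commuting pairs in $\Gamma$. This gives (Z). By \ref{A2} and Remark~\ref{rem:Z}, every virtually cyclic subgroup of $G$ is generated by two elements. Since $G$ maps onto $(\Z/n\Z)^{2g}$, it is non-elementary. Its centre is trivial by Remark~\ref{rem:Z}.
\end{proof}

\begin{prop}\label{prop:step}
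Let $(G,X)$ be admissible. There are an admissible pair $(\bar G,\bar X)$, with $\bar G$ a quotient of $G$, and an equivariant $\lambda$-Lipschitz map $X\to\bar X$, such that every root $v\in G$ with $\|v\|\leq\delta$ has finite order in $\bar G$.
\end{prop}

\begin{proof}
Let $v$ be a root of infinite order with $\|v\|\leq\delta$. It is not conjugate to its inverse, so $E(v)$ is infinite cyclic by Remark~\ref{rem:Z}. The two generators of $E(v)$ are roots of stable length at most $\delta$, and are not conjugate to each other. We can therefore choose one generator of each such subgroup $E(v)$ so as to obtain a conjugation-invariant set $\cY$. No two elements of $\cY$ commute. They fall into finitely many conjugacy classes, because their lengths are bounded.

For $u\in\cY$ put $N_u=\gen{u^{n_u}}$. By \ref{A4}, the non-trivial elements of $N_u$ have stable length at least $n\eta/2$. By Lemma~\ref{lem:axes}(i), the choice of $\lambda$, and \eqref{eq:n}, Theorem~\ref{thm:sc} applies to the rescaled space $Z=\lambda X$. Let $\bar G$ and $\bar X=\bar Z$ be the resulting group and space. The map $G\to\Gamma(n)$ factors through $\bar G$, the map $X\to\bar X$ is $\lambda$-Lipschitz, and roots of stable length at most $\delta$ have finite order in $\bar G$. The apex stabilisers are finite cyclic, and inject into $\Gamma(n)$ by the definition of $n_u$. It remains to verify the four conditions.

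\smallskip\noindent\ref{A1}
By Lemma~\ref{lem:axes}(ii) and \eqref{eq:n}, Corollary~\ref{cor:closed} applies. So the homomorphisms in question lift from $\bar G$ to $G$, and from there to $\Gamma$.

\smallskip\noindent\ref{A2}
By \ref{F1} and Lemma~\ref{lem:local}, a finite subgroup of $\bar G$ either fixes an apex or lifts isomorphically to a subgroup of $G$. In both cases it is cyclic and injects into $\Gamma(n)$.

\smallskip\noindent\ref{A3}
Let $\bar\alpha,\bar\beta$ move the ends of a segment of length $A$ by at most $r$. If they fix a common apex, they commute. Otherwise Lemma~\ref{lem:local} gives preimages that move two points of $X$ by at most $B/\lambda$, and the distance between these points in $X$ is at least
\[
\frac{A-r}\lambda=\frac{A/2+100B}\lambda\geq A+100\,\frac B\lambda .
\]
The preimages commute by Lemma~\ref{lem:margulis}.

\smallskip\noindent\ref{A4}
Suppose that $\bar v$ is a root of infinite order with $\|\bar v\|<\eta\leq\delta/q$. By \ref{F2}, the elements $\bar v,\bar v^2,\dots,\bar v^q$ move a point of their common axis by at most $r$. They fix no apex. By Lemma~\ref{lem:local}, $\bar v$ has a preimage $v$ such that $v^q$ moves a point of $X$ by at most $B/\lambda$. Then $v$ is a root with $\|v\|\leq B/(\lambda q)\leq\delta$. So $\bar v$ has finite order, a contradiction.
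\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Starting from $(G_0,X_0)=(\Gamma,X_0)$, iterate Proposition~\ref{prop:step} to obtain admissible pairs $(G_j,X_j)$. Let $\gamma\in\Gamma$ be simple. Its stable length is at least halved at each step, so it has finite order in some $G_j$. Then $\gamma^n=1$ in $G_j$, by \ref{A2}. Hence $\Gamma(n)$ is the direct limit of the groups $G_j$.

A surface group is finitely presented, so a homomorphism from it to $\Gamma(n)$ lifts to some $G_j$. Now (i) follows from \ref{A1}. Since $\Gamma$ is finitely generated, a central element of $\Gamma(n)$ is the image of a central element of some $G_j$. So (ii) follows from Lemma~\ref{lem:admissible}.
\end{proof}

\section{Lifting centralisers}\label{sec:centralisers}

\subsection{Twisting about a curve}

Give $S_*$ an orientation and a complete hyperbolic metric of finite area. In this section a \emph{curve} is a simple closed geodesic on $S_*$, and $T_y$ is the Dehn twist about the curve $y$. We extend the intersection number $i(\cdot,\cdot)$ additively to finite sets of curves. Such a set \emph{fills} if it crosses every curve. The next lemma is a version of well-known estimates for twisting in annular covers; compare \cite[Section~2.4]{MM}.

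\begin{lemm}\label{lem:twist}
There is an antisymmetric, $\MCG(S_*)$-invariant function $\tw_y(x,x')$, defined for every curve $y$ and all finite sets of curves $x,x'$ that cross $y$, such that
\begin{enumerate}
\item $|\tw_y(x,x')+\tw_y(x',x'')-\tw_y(x,x'')|\leq3$;
\item $(|\tw_y(x,x')|-4)\,i(x,y)\,i(x',y)\leq i(x,x')$, and in particular $|\tw_y(x,x')|\leq i(x,x')+4$;
\item $|\tw_y(x,T_y^kx)|\geq|k|-3$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix a lift $\tilde y\subset\mathbb H^2$ of $y$ and a generator $t$ of its stabiliser, which orients $\tilde y$. Identify each of the two arcs of $\partial\mathbb H^2$ on the left and right of $\tilde y$ with $\R$, so that $t$ acts by adding $1$. A \emph{strand} of $x$ is a lift of a curve of $x$ that crosses $\tilde y$. There are $i(x,y)$ strands modulo $\gen t$. A strand $a$ has endpoints $a^L,a^R$ and \emph{slope} $\slope(a)=a^R-a^L$.

For strands $a,b$, let $a\cdot b$ be the number of integers $j$ such that $t^jb$ crosses $a$, taken with the sign of $\slope(b)-\slope(a)$. This depends only on the circular order of the endpoints, and is unchanged if $t$ is replaced by $t^{-1}$. Crossing means that $b^L+j-a^L$ and $b^R+j-a^R$ have opposite signs, so $a\cdot b$ is within $1$ of $\slope(b)-\slope(a)$.

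Let $\tw_y(x,x')$ be the average of $a\cdot b$, where $a$ and $b$ run over representatives of the strands of $x$ and $x'$ modulo $\gen t$. It is invariant and antisymmetric. It is within $1$ of the difference between the mean slopes of $x'$ and $x$, which proves (i).

For each pair $a,b$ of representatives, at least $|\slope(b)-\slope(a)|-3$ values of $j$ make $t^jb$ cross $a$ with endpoints at least $1$ apart on both sides. For such a $j$, no other lift $\tilde y'$ of $y$ crosses both $a$ and $t^jb$. Indeed, $\tilde y'$ would lie on one side of $\tilde y$ and have endpoints more than $1$ apart, so it would cross $t\tilde y'$. It follows that the pairs $(a,t^jb)$ obtained in this way lie in distinct orbits of $\pi_1(S_*)$. There are $i(x,x')$ orbits of crossing pairs in all, and (ii) follows.

Finally, a suitable lift of $T_y^k$ commutes with $t$. It fixes the limit set of the component of the preimage of $S_*\setminus y$ just to the left of $\tilde y$, and agrees with $t^{\pm k}$ on the limit set of the component just to the right. So it differs by less than $1$ from the identity on the left arc, and by less than $1$ from translation by $\pm k$ on the right arc. It therefore changes every slope by $\pm k$ up to an error of $2$, which gives (iii).
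\end{proof}

There are finitely many $\MCG(S_*)$-orbits of curves. So we can fix a constant $c$ and, for each curve $s$, a filling set $o_s$ with $i(o_s,s)\leq c$.

\begin{lemm}\label{lem:tame}
If $y\neq s$, then $|\tw_y(o_s,T_s^ko_s)|\leq2c+11$ for all $k\in\Z$.
\end{lemm}

\begin{proof}
If $s$ crosses $y$, then $|\tw_y(o_s,s)|$ and $|\tw_y(s,T_s^ko_s)|$ are both at most $c+4$. Otherwise, choose a curve $e$ that crosses $y$ and is disjoint from $s$. Since $T_s$ fixes $y$ and $e$, we have $\tw_y(o_s,e)+\tw_y(e,T_s^ko_s)=0$. In both cases Lemma~\ref{lem:twist}(i) completes the proof.
\end{proof}

\subsection{The annulus}

A twisting system cannot have two disjoint curves among its centres. We get around this with the following result, which is proved using the homology of double covers.

\begin{prop}[{\cite[Proposition~5.8]{BBF}}]\label{prop:colours}
The curves on $S_*$ can be coloured with finitely many colours so that distinct curves of the same colour cross, and so that a finite-index subgroup $H\leq\MCG(S_*)$ preserves the colour of every curve.
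\end{prop}

Let $\kappa$ be the number of colours. We may assume that $H$ is normal in $\MCG(S_*)$.

\begin{proof}[Proof of Theorem~\ref{thm:centraliser}]
Let $w\in H$. Fix a filling set $o$, and put
\[
\theta=\max\{2c+11,\ i(o,wo)+4\}.
\]
Let $N$ be a multiple of the index of $H$ with $(N-3)/\theta>450\kappa$. Let $n$ be a positive multiple of $N$, and write $D=\DT^n(S_*)$ and $R=(n-3)/\theta$. Then $D\leq H$.

Each colour class $\cY$ gives a twisting system for $H$. Its points are the curves of $\cY$ and the finite filling sets, with $\ell=i$ and $\tau_y=\tw_y/\theta$. The axioms follow from Lemma~\ref{lem:twist}(i) and (ii). By Lemma~\ref{lem:twist}(iii), the non-trivial powers of $T_y^n$ are $R$-rotations about $y\in\cY$.

Let $f\in\MCG^\pm(S_*)$ commute with $w$ modulo $D$. Among all $f'\in\gen wDf$ and all identities
\begin{equation}\label{eq:annulus}
f'wf'^{-1}=T_{s_1}^{nk_1}\cdots T_{s_m}^{nk_m}\,w ,
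\end{equation}
choose one with $m$ minimal. In particular, all $k_j$ are non-zero. We show that $m=0$.

Suppose that $m\geq1$. The identity \eqref{eq:annulus} defines a homomorphism to $\gen wD\leq H$ from the fundamental group of an annulus with $m$ punctures. Up to inversion, the boundary circles have monodromies $w$ and $f'wf'^{-1}$, and the punctures have monodromies $T_{s_j}^{nk_j}$. Choose a colour class $\cY$ that contains $s_j$ for $m_1\geq m/\kappa$ values of $j$. Label the corresponding lifts of the vertices as follows, and extend equivariantly.
\begin{itemize}
\item If $s_j\in\cY$, the $j$th puncture is an interior vertex with label $s_j$.
\item If $s_j\notin\cY$, replace the $j$th puncture by a boundary circle, and label its vertex $o_{s_j}$. Its monodromy is tame there, by Lemma~\ref{lem:tame}.
\item Label the vertices on the two original boundary circles $o$ and $f'o$. Their monodromies are tame by Lemma~\ref{lem:twist}(ii), since $i(f'o,f'wo)=i(o,wo)$.
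\end{itemize}
This is an $R$-labelling of a planar surface with $m+2$ vertices, of which $m_1$ are interior. Since $m_1R>450m\geq150(m+2)$, Proposition~\ref{prop:matching} gives a matching arc.

Merge its endpoints. We obtain an annulus with $m-1$ punctures, whose monodromies are still powers of $n$th powers of Dehn twists. Reading it from the same base point on the first boundary circle gives an identity of the form \eqref{eq:annulus} with $m-1$ factors. Its left-hand side is the conjugate of $f'wf'^{-1}$ by an element of $\gen wD$. This contradicts minimality.

So $m=0$, and $w$ commutes with $w^kdf$ for some $k\in\Z$ and $d\in D$. Hence it commutes with $df$, which has the same image as $f$ modulo $D$.
\end{proof}

\section{Automorphisms of \texorpdfstring{$\Gamma(n)$}{Gamma(n)}}\label{sec:aut}

By the classical Dehn--Nielsen--Baer theorem and the Birman exact sequence \cite[Chapters~4 and~8]{FM}, we may identify $\MCG^\pm(S_*)$ with $\Aut(\Gamma)$ and $\MCG^\pm(S)$ with $\Out(\Gamma)$. The point-pushing subgroup is then the group $\Gamma$ of inner automorphisms. In particular $K(n)$ is characteristic, so $\Aut(\Gamma)$ acts on $\Gamma(n)$. We recall three elementary facts.
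\begin{itemize}
\item $\DT^n(S_*)$ acts trivially on $\Gamma(n)$, because $T_s^n$ changes a loop by inserting copies of $s^{\pm n}$.
\item $K(n)\leq\DT^n(S_*)$, because pushing the base point around a simple loop is a product $T_sT_{s'}^{-1}$ of commuting twists \cite[Fact~4.7]{FM}.
\item $\DT^n(S_*)$ maps onto $\DT^n(S)$.
\end{itemize}

\begin{prop}\label{prop:onto}
For all sufficiently large $n$, the map $\Aut(\Gamma)\to\Aut(\Gamma(n))$ is surjective.
\end{prop}

\begin{proof}
Let $\pi\colon\Gamma\to\Gamma(n)$ be the projection and let $\varphi\in\Aut(\Gamma(n))$. By Theorem~\ref{thm:lift} with $h=g$, there is an endomorphism $\psi$ of $\Gamma$ with $\pi\psi=\varphi\pi$. Its image maps onto $(\Z/n\Z)^{2g}$, and so has rank exactly $2g$.

The image is not free, for otherwise $F_{2g}\to\Gamma\to\psi(\Gamma)$ would contradict the Hopf property of $F_{2g}$. So it has finite index $k$ in $\Gamma$, and rank $2+k(2g-2)$. Thus $k=1$. As $\Gamma$ is Hopfian, $\psi$ is an automorphism.
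\end{proof}

\begin{prop}\label{prop:kernel}
There is $N>0$ such that, for all positive multiples $n$ of $N$, the kernel of $\Aut(\Gamma)\to\Aut(\Gamma(n))$ is $\DT^n(S_*)$.
\end{prop}

\begin{proof}
Choose a closed curve that fills $S$, and a positive power $w\in\Gamma$ of it that lies in $H$. The length of $w$ is a proper function on Teichm\"uller space, so the conjugacy class of $w$ has finite stabiliser in $\MCG^\pm(S)$. Let $N\geq3$ be given by Theorem~\ref{thm:centraliser} for $w$, and replace it by a multiple large enough for Theorem~\ref{thm:lift}(ii).

Suppose that $f\in\Aut(\Gamma)$ acts trivially on $\Gamma(n)$. Then
\[
fwf^{-1}w^{-1}=f(w)w^{-1}\in K(n)\leq\DT^n(S_*).
\]
By Theorem~\ref{thm:centraliser}, after multiplying $f$ by an element of $\DT^n(S_*)$ we may assume that $f(w)=w$. The image of $f$ in $\MCG^\pm(S)$ then has finite order. It acts trivially on $H_1(S;\Z/n\Z)$, so it preserves the intersection form modulo $n$, and hence the orientation. It is therefore trivial, because the level $n$ congruence subgroup is torsion-free \cite[Theorem~6.9]{FM}.

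So $f$ is conjugation by some $\gamma\in\Gamma$, whose image in $\Gamma(n)$ is central. By Theorem~\ref{thm:lift}(ii), $\gamma\in K(n)$, and thus $f\in\DT^n(S_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:onto} and~\ref{prop:kernel} give the first isomorphism. It carries the image of $\Gamma$ onto the group of inner automorphisms of $\Gamma(n)$. Dividing by these subgroups gives
\[
\Out(\Gamma(n))\cong\MCG^\pm(S_*)\big/\bigl(\Gamma\cdot\DT^n(S_*)\bigr)\cong\MCG^\pm(S)/\DT^n(S).\qedhere
\]
\end{proof}

\begin{rema}
Theorem~\ref{thm:lift}(ii) and the three facts above show that $\Gamma\cap\DT^n(S_*)=K(n)$ for all sufficiently large $n$. As in \cite[Theorem~1.1]{CSW}, the Birman sequence then descends to an exact sequence
\[
1\to\Gamma(n)\to\MCG^\pm(S_*)/\DT^n(S_*)\to\MCG^\pm(S)/\DT^n(S)\to1 .
\]
\end{rema}

\end{document}
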